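\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\Gamma}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

\title{Caustics and Liouville metrics in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Berger, ellipsoids are the only convex billiard tables with caustics in Euclidean space of dimension at least three. For surfaces of variable curvature, Glutsyuk, Izmestiev and Tabachnikov conjectured that a foliation by caustics near the boundary forces the metric to be Liouville.

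We prove the counterpart of this conjecture in every dimension $n\ge3$, for real analytic metrics, under an explicit nondegeneracy condition on the 2-jet along the boundary. If a sequence of leaves converging to the boundary consists of caustics, then the variable labeling the leaves separates in the Hamilton--Jacobi equation, and the foliation has the Graves and Ivory properties. In dimension three the billiard is then completely integrable near the boundary, and the metric is of St\"ackel type unless the boundary is flat.

For smooth metrics the separation holds to infinite order along the boundary. If the boundary is negatively curved, no nondegeneracy is needed.
\end{abstract}

\section{Introduction}

\subsection{Billiards and caustics}

A billiard trajectory in a Riemannian manifold follows geodesics and reflects elastically in the boundary. A \emph{caustic} is a hypersurface such that a trajectory tangent to it is tangent to it again after reflection.

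In the plane, caustics accumulate on the boundary of every smooth table of positive curvature \cite{La}. The Birkhoff conjecture says that they fill a neighborhood of the boundary only for ellipses. See \cite{KS,BM22} for partial results and the recent preprint \cite{OA} for a proof. In $\mathbb R^n$ with $n\ge3$ one caustic is enough: Berger \cite{Be} showed that the table is then a quadric; see also \cite{Gr}. Glutsyuk \cite{Gl} extended this to constant curvature, and Fierobe \cite{Fi} studied it for projective billiards. These results rest on the projective geometry of straight lines.

In variable curvature, the part of confocal quadrics is played by the coordinate hypersurfaces of Liouville and St\"ackel metrics \cite{Bl,IT}. Glutsyuk, Izmestiev and Tabachnikov \cite{GIT} showed that, on a surface, the Liouville form of the metric is equivalent to each of the properties of Graves, Poritsky and Ivory. The Graves property requires each leaf of a foliation to be a caustic for \emph{every} outer leaf. Their Conjecture 1 asserts that it suffices for the leaves to be caustics for the boundary alone.

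We study this question in dimension $n\ge 3$. The metric is now an unknown of the problem, and no first integral of the geodesic flow is given in advance.

\subsection{Liouville foliations}

Let $\G$ be a compact connected component of the boundary of an $n$-dimensional Riemannian manifold. Assume that its second fundamental form $\II$ is positive definite. A \emph{foliation} will mean the family of level sets $\G_y$ of a smooth function $y\ge0$ without critical points on a collar of $\G=\G_0$. We shrink the collar whenever convenient; in particular, all leaves are strictly convex.

The orthogonal trajectories of the leaves identify the collar with $[0,\delta)\times\G$, and the metric becomes
\[
g=a(y,x)\,dy^2+g_y,\qquad x\in\G .
\]
Let $h(y)$ be the quadratic form on $T^*\G$ dual to $g_y$. A covector $\eta\,dy+p\,dx$ has squared norm $e$ if and only if
\begin{equation}\label{W}
\eta^2=W(y),\qquad\text{where}\quad W(y)=a(y,x)\bigl(e-h(y)(x,p)\bigr).
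\end{equation}
We regard $W(y)$ as a function on $T^*\G$ depending on the parameters $y$ and $e$. Poisson brackets are taken on $T^*\G$.

\begin{definition}
The foliation is \emph{Liouville} if $\{W(y),W(c)\}=0$ for all $y$ and $c$.
\end{definition}

In this case the functions $W(y)$ span a finite-dimensional space (see Section~\ref{main}). So the definition says that the geodesic Hamiltonian has the form
\[
H=\frac{\eta^2+\sum_j c_j(y)\,Q_j(x,p)}{\sum_j c_j(y)\,U_j(x)},
\]
where the $Q_j$ are quadratic in $p$ and the functions $Q_j-U_j$ commute. Thus $y$ separates in the Hamilton--Jacobi equation; compare \cite{CR}. For $n=2$ this is exactly the Liouville form. Higher-dimensional examples are the coordinate foliations of St\"ackel metrics, and the metrics
\begin{equation}\label{conf}
\bigl(U(y)-V(x)\bigr)\bigl(dy^2+g_*\bigr),
\end{equation}
where $g_*$ is any metric on $\G$. The latter show that one cannot expect the remaining variables to separate in general.

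\begin{definition}
The foliation has
\begin{itemize}
\item the \emph{Birkhoff property} if $\G_c$ is a caustic for $\G$ for a sequence of positive values $c\to0$;
\item the \emph{Graves property} if $\G_c$ is a caustic for $\G_y$ whenever $y<c$;
\item the \emph{Ivory property} if, for all sufficiently close interior points,
\[
\operatorname{dist}\bigl((y,x),(y',x')\bigr)=\operatorname{dist}\bigl((y',x),(y,x')\bigr).
\]
\end{itemize}
\end{definition}

The Birkhoff property asks less than the conjecture does, since most leaves need not be caustics.

\begin{definition}
The foliation is \emph{nondegenerate} if the quadratic forms $h''(0)$ and $h'(0)$ are not proportional at a dense set of points of $\G$.
\end{definition}

At a given point this is an open and dense condition on the 2-jet. For analytic data it suffices to check it at one point.

\begin{remark}
Let $N=\sqrt a$, let $\nu$ be the unit normal, $\mathsf S$ the shape operator, and $\mathsf R_\nu$ the normal curvature operator. Then $h'=2N\mathsf Sh$ and $\mathsf S'=\operatorname{Hess}N+N(\mathsf S^2+\mathsf R_\nu)$. So nondegeneracy means that
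\[
3\,\III+\mathsf R_\nu+N^{-1}\operatorname{Hess}N
\]
is not proportional to $\II$, where $\III$ is the third fundamental form. For the confocal foliation of the ellipsoid $\langle Ax,x\rangle=1$, the function $N$ is proportional to $|Ax|$. Differentiating along the complex rulings shows that the above form is $4\,\III$ modulo $\II$. Hence all ellipsoids other than spheres are nondegenerate.
\end{remark}

\subsection{Main results}

\begin{theorem}\label{T1}
Let $n\ge3$. Let the metric, the boundary and the foliation be real analytic, and let the foliation be nondegenerate. Then, near $\G$, the following are equivalent:\\
(i) the foliation has the Birkhoff property;\\
(ii) the foliation has the Graves property;\\
(iii) the foliation is Liouville;\\
(iv) the foliation has the Ivory property.
\end{theorem}

The main implication is (i)$\Rightarrow$(iii). It follows from a statement about smooth metrics. Let $\sum W_jy^j$ be the Taylor series of $W(y)$.

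\begin{theorem}\label{T2}
Let $n\ge3$, and let a smooth nondegenerate foliation have the Birkhoff property. Then $\{W_i,W_j\}=0$ for all $i,j$. Moreover:\\
(a) $g$ agrees to infinite order along $\G$ with a metric for which the foliation is Liouville;\\
(b) if $g$ and $\G$ are analytic, then $g$ has an analytic Liouville foliation, tangent to the given one to infinite order along $\G$.
\end{theorem}

For a large class of boundaries nondegeneracy can be dropped.

\begin{theorem}\label{T3}
Let $n\ge3$, and suppose that $\G$ has no nonzero trace-free conformal Killing symmetric tensors of positive rank. Then Theorems \ref{T1} and \ref{T2} hold without the nondegeneracy assumption. The resulting Liouville metrics have the form \eqref{conf}, after a reparametrization of $y$.
\end{theorem}

This hypothesis is conformally invariant. By \cite[Theorem 1.6]{DS} it holds for closed manifolds of negative sectional curvature, and hence for every closed surface of negative Euler characteristic.

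In dimension three, a single family of caustics forces complete integrability.

\begin{corollary}\label{C3}
Let $n=3$ in Theorem \ref{T1}, and let (i) hold. Then the billiard has, near $\G$, three independent commuting integrals quadratic in momenta. If $\G$ is not flat, for instance if it is a sphere, then near each point of an open dense subset of $\G$ the metric is St\"ackel, with $y$ as one of the St\"ackel coordinates.
\end{corollary}

We leave two questions open: the degenerate case outside Theorem \ref{T3}, which includes foliations that agree with concentric spheres to second order, and the removal of the flat error in Theorem \ref{T2}(a). Our method gives no information for $n=2$.

\subsection{Plan of the paper and the proof}

In Section~\ref{ident} we express the Birkhoff property as an integral identity for the brackets $\{W(y),W(c)\}$. Its expansion in the angle of incidence depends algebraically on $p$. In Section~\ref{model} we extract its leading part along the complex asymptotic cone $\II=0$, which is nontrivial exactly when $n\ge3$. That leading part is a linear equation with constant coefficients. In Section~\ref{main} we solve it, and prove (i)$\Rightarrow$(iii) by induction. Two lemmas on explicit integrals are proved in the Appendix.

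Sections~\ref{graves} and~\ref{ivory} prove (iii)$\Rightarrow$(ii) and (iii)$\Leftrightarrow$(iv); the implication (ii)$\Rightarrow$(i) is obvious. These two sections adapt the classical arguments for St\"ackel metrics \cite{Bl,IT,GIT}. Section~\ref{three} treats $n=3$.

Formal expansions near glancing rays go back to \cite{La,MM}. The use of complex singularities of a billiard identity is familiar from work on the algebraic Birkhoff conjecture, for example \cite{BM17}.

\section{Caustics give an integral identity}\label{ident}

Up to a change of time, geodesics are the trajectories of the Hamiltonian $\eta^2-W$ on its zero level:
\begin{equation}\label{flow}
\dot y=2\eta,\qquad \dot\eta=W'(y),\qquad \dot f=\{W(y),f\}.
\end{equation}
Here $f$ is any function of $(x,p,e)$, and the prime denotes $\partial_y$. Reflection in a leaf changes the sign of $\eta$ and preserves $(x,p,e)$.

Let $a_j$ and $h_j$ be the Taylor coefficients of $a$ and $h$ at $y=0$. Then
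\[
W_0=a_0(e-h_0),\qquad W_1=\frac{a_1}{a_0}W_0-\kappa,\qquad \kappa:=a_0h_1 .
\]
The form $\kappa$ corresponds to $2a_0^{3/2}\II$ under the metric, so it is positive definite. Put
\[
C(y,c)=\{W(y),W(c)\},\qquad C_{ij}=\{W_i,W_j\}.
\]

Extend all data smoothly across $\G$. Fix $(x,p)$ with $p\ne0$. For small $\tau$, consider the trajectory through $(x,p)$ with initial data
\begin{equation}\label{init}
y=0,\qquad \eta=\kappa\tau,\qquad W_0=\kappa^2\tau^2 ,
\end{equation}
where the last equation determines $e$. From now on $\kappa$ is always evaluated at the initial point, and $f(t)$ is the value of $f$ at time $t$. We write $O_r$ for terms of order at least $r$ in $(t,\tau)$. Then
\begin{equation}\label{low}
\eta(t)=\kappa(\tau-t)+O_2,\qquad y(t)=\kappa(2\tau t-t^2)+O_3 .
\end{equation}
The trajectory touches a leaf at a time $T(\tau)=\tau+O(\tau^2)$, defined by $\eta(T)=0$.

Let $G(x,p,e)$ be the small root of the equation $W(G)=0$. It is smooth near the points considered, because $W_1\ne0$ there.

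\begin{lemma}\label{even}
If the foliation has the Birkhoff property, then the Taylor series of
\[
\Phi(\tau)=-\int_0^{T(\tau)}\frac{C(y,G)}{W'(G)}\,dt
\]
contains only even powers of $\tau$.
\end{lemma}

\begin{proof}
Differentiating $W(G)=0$ along \eqref{flow} gives $\dot G=-C(y,G)/W'(G)$. At time $T$ we have $W(y)=\eta^2=0$, so $G(T)=y(T)$. Hence $\Phi(\tau)=F(\tau)-G(0)$, where
\[
F(\tau)=y(T(\tau))=\kappa\tau^2+O(\tau^3).
\]
The term $G(0)$ is even in $\tau$ by \eqref{init}.

For $\tau>0$, the parameters $-\tau$ and $\tau$ give the incoming and outgoing segments of one billiard trajectory. They touch the leaves labeled $F(-\tau)$ and $F(\tau)$. So $F(\tau)=F(-\tau)$ whenever $F(-\tau)$ labels a caustic. This happens for a sequence $\tau\to0$, and therefore the Taylor series of $F(\tau)-F(-\tau)$ is zero.
\end{proof}

\section{The identity along the asymptotic cone}\label{model}

In this section the foliation is smooth and has the Birkhoff property. All series are formal.

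\subsection{A filtration}

Let $\cP$ be the algebra of smooth complex-valued functions on $T^*\G$ that are polynomial in $p$. Put $\cA=\cP[e]=\cP[W_0]$, graded by $\deg p=1$, $\deg e=2$. Each $C_{ij}$ is homogeneous of degree 3.

Give $W_0$ \emph{weight} 2 and $W_1$ weight 1. Let $I_r\subset\cA$ be the ideal generated by the products $W_0^iW_1^j$ with $2i+j\ge r$. Thus $I_r=\cA$ for $r\le0$. An element $\sum f_iW_0^i$, with $f_i\in\cP$, belongs to $I_r$ if and only if $\kappa^{r-2i}$ divides $f_i$ whenever $r>2i$. In particular,
\[
\cB:=\cA/I_1=\cP/\kappa\cP .
\]

The \emph{asymptotic cone} is
\[
B=\{(x,p):\ x\in\G,\ p\in T_x^*\G\otimes\C,\ \kappa(x,p)=0\}.
\]
Since $\dim\G\ge2$, the form $\kappa$ is square-free in each fiber. So an element of $\cP$ that vanishes on $B$ is divisible by $\kappa$, and $\cB$ is an algebra of functions on $B$. A linear form in $p$ that vanishes on $B$ is zero. This is where we use $n\ge3$.

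Let $k\in\cB$ be the class of $W_2$, which is also the class of $-a_0h_2$. Each fiber of $B$ is either irreducible or a pair of conjugate lines, and $h_2$ is real. Hence \emph{for a nondegenerate foliation, $k\ne0$ on a dense subset of $B$.}

Our aim is to prove, for every $m$, the statement
\[
(S_m)\qquad C_{ij}\in I_{m-i-j}\quad\text{for all } i,j .
\]
Since $\deg C_{ij}=3$, statement $(S_m)$ means that
\begin{equation}\label{shape}
C_{ij}=\begin{cases}0,& i+j<m-2,\\ L_{ij}W_0,& i+j=m-2,\\ S_{ij}W_1+L'_{ij}W_0,& i+j=m-1,\end{cases}
\end{equation}
with real linear forms $L_{ij},S_{ij},L'_{ij}$ in $p$. For $i+j=m$, let $R_{ij}\in\cB$ be the class of $C_{ij}$. To pass from $(S_m)$ to $(S_{m+1})$, it suffices to show that all $R_{ij},S_{ij},L_{ij}$ vanish on $B$.

\begin{lemma}\label{div}
Assume $(S_m)$ with $m\ge2$. Then the Taylor series in $(t,\tau)$ have the following properties:\\
(a) if $f\in I_r$, $r\ge0$, then $f(t)\in\kappa^r\cP[[t,\tau]]$;\\
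(b) $y(t)$, $\eta(t)$, $G(t)$ and $W'(G)$ belong to $\kappa\cP[[t,\tau]]$, and $W'(G)/\kappa$ has constant term $-1$;\\
(c) $T\in\cP[[\tau]]$;\\
(d) $W_0(t)\equiv W_0(0) \pmod{\kappa^m}$ and $W_1(t)\equiv W_1(0)\pmod{\kappa^{m-1}}$.
\end{lemma}

\begin{proof}
Give $y$ and $\eta$ weight 1. The flow acts on $\cA[[y]][\eta]$ through the derivation
\[
\cX=2\eta\,\partial_y+W'(y)\,\partial_\eta+\{W(y),\cdot\,\}.
\]
Both $\cX y$ and $\cX\eta$ have weight at least 1. By $(S_m)$, the series $\cX W_0=\sum y^iC_{i0}$ has weight at least $m$, and $\cX W_1=\sum y^iC_{i1}$ has weight at least $m-1$. So $\cX$ does not decrease weight.

The series $f(t)$ is $\sum t^l\cX^lf/l!$ evaluated at \eqref{init}, and this evaluation sends elements of weight $r$ into $\kappa^r\cP[\tau]$. This proves (a), (d), and the claims about $y$ and $\eta$. Since $\eta/\kappa=\tau-t+O_2$, the formal implicit function theorem gives (c).

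Finally, put $G=\kappa\gamma$. The equation $W(G)=0$ becomes
\begin{equation}\label{gamma}
\frac{W_0(t)}{\kappa^2}+\frac{W_1(t)}{\kappa}\,\gamma+\sum_{j\ge2}\kappa^{j-2}W_j(t)\,\gamma^j=0 .
\end{equation}
The first two coefficients have constant terms $0$ and $-1$. Hence $\gamma\in\cP[[t,\tau]]$ has no constant term, and the rest of (b) follows.
\end{proof}

Under $(S_m)$, therefore, $\Phi\in\kappa^{m-1}\cP[[\tau]]$. By Lemma~\ref{even} its odd coefficients vanish for real $p\ne0$, so they are zero in $\cP$. We may thus divide by $\kappa^{m-1}$ and restrict to $B$.

\begin{lemma}\label{base}
Statement $(S_3)$ holds, and $\{h_0,\kappa\}=0$.
\end{lemma}

\begin{proof}
For fixed real $p\neq0$ we have $G=\kappa\tau^2+O_3$. By \eqref{low},
\[
C(y,G)=(G-y)C_{01}+O_3=\kappa(\tau-t)^2C_{01}+O_3 .
\]
So $\Phi=\frac13C_{01}\tau^3+O(\tau^4)$, with $C_{01}$ evaluated at $W_0=0$. By Lemma~\ref{even}, $C_{01}$ is divisible by $W_0$, that is, $C_{01}\in I_2$. Since $C_{01}\equiv a_0\{h_0,\kappa\}$ modulo $W_0$, we get $\{h_0,\kappa\}=0$.

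Now $(S_2)$ holds and Lemma~\ref{div} applies. Modulo $\kappa^3$, the only surviving term of $C(y,G)$ is $(G^2-y^2)C_{02}(t)$. Hence, modulo $\kappa$,
\[
\frac{\Phi}{\kappa}\equiv C_{02}\int_0^\tau\bigl(\tau^4-(2\tau t-t^2)^2\bigr)dt+O(\tau^6)=\frac7{15}\,C_{02}\,\tau^5+O(\tau^6).
\]
So $C_{02}\in I_1$, which completes the proof of $(S_3)$.
\end{proof}

The integral $\kappa$ is an analog of the Joachimsthal integral; compare \cite{AT}.

\subsection{The model equation}

By $(S_3)$, the derivation $\{W_0,\cdot\,\}$ preserves $I_1$. It induces a derivation $D$ of $\cB$, and $Dk=0$.

Assume $(S_m)$ with $m\ge3$. Form the antisymmetric homogeneous polynomials
\[
R(z,c)=\sum R_{ij}z^ic^j,\qquad S(z,c)=\sum S_{ij}z^ic^j,\qquad L(z,c)=\sum L_{ij}z^ic^j
\]
of degrees $m$, $m-1$, $m-2$, with coefficients in $\cB$. The derivation $D$ acts on their coefficients.

\begin{lemma}\label{modeleq}
Let $Y(s)$ be the solution of
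\[
\ddot Y=-2+4kY,\qquad Y(0)=0,\qquad \dot Y(0)=2\tau .
\]
Let $T=\tau+\dots$ be the zero of $\dot Y$, and let $\gamma=Y(T)$. Then, in $\cB[[\tau]]$,
\begin{equation}\label{M}
\int_0^T\cosh(sD)\bigl[R-S+\tau^2L\bigr]\bigl(Y(s),\gamma\bigr)\,ds=0 .
\end{equation}
\end{lemma}

\begin{proof}
We work modulo $\kappa$. For $f\in\cA$ the difference $\cX f-\{W_0,f\}$ has positive weight, so $f(t)\equiv e^{tD}f$. In particular $W_2(t)\equiv k$. By Lemma~\ref{div}(d),
\[
W_0(t)/\kappa^2\equiv\tau^2,\qquad W_1(t)/\kappa\equiv-1 .
\]
Equations \eqref{flow} now show that $y/\kappa\equiv Y$, and the turning time reduces to the $T$ of the statement.

Equation \eqref{gamma} reduces to $\tau^2-\gamma+k\gamma^2=0$. Thus $G/\kappa$ reduces to a series that is independent of $t$, is even in $\tau$, and equals $Y(T)$. Also $W'(G)/\kappa\equiv-1+2k\gamma$. By \eqref{shape},
\[
(1-2k\gamma)\,\frac{\Phi}{\kappa^{m-1}}\equiv\int_0^Te^{sD}\bigl[R-S+\tau^2L\bigr]\bigl(Y(s),\gamma\bigr)\,ds .
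\]
Replacing $\tau$ by $-\tau$ replaces $Y(s)$ by $Y(-s)$ and $T$ by $-T$. So the odd part of the right side is the left side of \eqref{M}. It vanishes by Lemma~\ref{even}.
\end{proof}

The model is explicitly solvable. If $k=0$, then
\begin{equation}\label{flat}
T=\tau,\qquad Y=T^2-(T-s)^2,\qquad\gamma=T^2 .
\end{equation}
At a point of $B$ where $k\neq0$, choose $\omega$ with $\omega^2=4k$, and replace $s,T$ by $s/\omega,T/\omega$. With
\[
u=\cosh T,\qquad z=u-\cosh(T-s),\qquad c=u-1,
\]
one has $Y=z/(2ku)$, $\gamma=c/(2ku)$ and $\tau^2=(u^2-1)/(4ku^2)$. By homogeneity, \eqref{M} at this point becomes
\begin{equation}\label{N}
\int_0^T\cosh(sD/\omega)\Bigl[\frac Rk-2uS+(u^2-1)L\Bigr](z,c)\,ds=0 .
\end{equation}

\begin{lemma}\label{jac}
If $i,j\ge1$, then $R_{ij}$, $S_{ij}$ and $L_{ij}$ are annihilated by $D$.
\end{lemma}

\begin{proof}
We have $\{W_i,W_0\}\in I_{m-i}$ and $\{W_i,W_1\}\in I_{m-i-1}$. So the derivation $\{W_i,\cdot\,\}$ lowers weight by at most $\max(0,i+2-m)$, which is at most $i-1$. The Jacobi identity then gives
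\[
\{W_0,C_{ij}\}=\{W_i,C_{0j}\}-\{W_j,C_{0i}\}\in I_{m-i-j+1}.
\]
For $i+j=m$ this says that $DR_{ij}=0$. For $i+j=m-1$, using $C_{01}\in I_2$, it says that $\{W_0,S_{ij}\}W_1\in I_2$. For $i+j=m-2$ it says that $\{W_0,L_{ij}\}W_0\in I_3$. In the last two cases the bracket lies in $I_1$, by the description of the ideals $I_r$.
\end{proof}

\section{Birkhoff implies Liouville}\label{main}

\subsection{The induction}

We prove that all $C_{ij}$ vanish under the assumptions of Theorem~\ref{T2}. By Lemma~\ref{base}, it suffices to deduce $(S_{m+1})$ from $(S_m)$ for $m\ge3$.

\paragraph{Step 1. All coefficients of $R,S,L$ are annihilated by $D$.}
Apply $D$ to \eqref{M}. By Lemma~\ref{jac}, only the terms with $i=0$ or $j=0$ survive. So the triple $v=(DR_{0m},DS_{0,m-1},DL_{0,m-2})$ satisfies
\begin{multline}\label{hom}
\int_0^T\cosh(sD)\Bigl[(\gamma^m-Y^m)v_1-(\gamma^{m-1}-Y^{m-1})v_2\\
+\tau^2(\gamma^{m-2}-Y^{m-2})v_3\Bigr]ds=0 .
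\end{multline}
The coefficient of each power of $\tau$ is an equation $\sum_{i=1}^3q_i(k,D)v_i=0$ with universal polynomials $q_i$.

Fix $b\in B$ with $k(b)\ne0$. Let $\mathcal N\subset\C[\lambda]^3$ be the submodule generated by the rows $(q_1,q_2,q_3)(k(b),\lambda)$. Suppose that $\mathcal N$ is proper. Then $\C[\lambda]^3/\mathcal N$ maps onto $\C[\lambda]/(\lambda-\lambda_0)$ for some $\lambda_0\in\C$. This means that a nonzero constant vector satisfies \eqref{hom} with $k=k(b)$ and with $D$ replaced by $\lambda_0$. After the normalization \eqref{N}, this contradicts Lemma~\ref{A1}(a).

So each unit vector is a combination of the rows with coefficients in $\C[\lambda]$. Apply the corresponding polynomials in $D$ to the equations and evaluate at $b$. Since $Dk=0$, we get $v(b)=0$. Such points $b$ are dense, so $v=0$.

\paragraph{Step 2. A relation among the brackets.}
Now $D$ may be replaced by $0$ in \eqref{N}. Lemma~\ref{A2} gives positive numbers $\mu_{ij}$, depending only on $i$ and $j$, such that $\sum_{i<j}\mu_{ij}L_{ij}=0$ at the points of $B$ where $k\ne0$. This sum is a linear form in $p$, so it is zero. With $l=m-2$, we obtain
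\begin{equation}\label{rel}
\sum_{i<l/2}\mu_{i,l-i}\,C_{i,l-i}=0 .
\end{equation}

\paragraph{Step 3. Each term of \eqref{rel} vanishes.}
Recall that $C_{ij}=0$ for $i+j<l$. Let $i<l/2$, and suppose that $C_{j,l-j}=0$ for all $j<i$. By \eqref{rel}, $C_{i,l-i}$ is a combination of the brackets $C_{j,l-j}$ with $i<j<l/2$. For such $j$, both $i+j$ and $i+(l-j)$ are less than $l$, so $W_i$ commutes with $W_j$ and with $W_{l-j}$. Hence
\[
\{W_i,\{W_i,W_{l-i}\}\}=0 .
\]
Thus $W_{l-i}$ is an affine function of time along the Hamiltonian flow of $W_i$ on the real manifold $T^*\G$.

This flow preserves $W_0$, and the level sets of $W_0$ are compact because $\G$ is compact. So the flow is complete and $W_{l-i}$ is bounded on each orbit. It is therefore constant, and $C_{i,l-i}=0$. By induction on $i$, we get $L=0$.

\paragraph{Step 4.}
The second part of Lemma~\ref{A2} now gives $R=S=0$ at the points of $B$ where $k\ne0$, and hence everywhere on $B$. This proves $(S_{m+1})$.

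\medskip
By \eqref{shape}, all $C_{ij}$ vanish. For analytic data this means that $C(y,c)\equiv0$, which proves (i)$\Rightarrow$(iii) in Theorem~\ref{T1}.

\subsection{End of the proof of Theorem \ref{T2}}

We use the following standard fact \cite{GL}. Killing tensors of a given rank correspond to parallel sections of a finite rank bundle, for a connection built from the metric. The section is obtained from the tensor by a differential operator, and its covariant derivative is a differential expression in the left side of the Killing equation.

The elements of $\cA$ of degree 2 that commute with $W_0$ form a finite-dimensional space. Indeed, at $e=0$ such an element is a Killing tensor for the Hamiltonian $a_0h_0$. If it vanishes at $e=0$, it has the form $\alpha(x)e$, and then $\alpha$ is constant.

So the $W_j$ span a finite-dimensional commutative space. By Borel's lemma, this space contains a smooth curve with Taylor series $\sum W_jy^j$. Formula \eqref{W} turns that curve into a metric, which proves (a).

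For (b), substitute the Hamiltonian $H$ for $e$ in $W_0$. The result $K=a_0(H-h_0)$ is a quadratic form on the cotangent bundle of the collar. Its derivative along \eqref{flow} is $\{W(y),W_0\}$, which is flat on $\G$. So the section associated with $K$ is parallel to infinite order along $\G$. In particular, its restriction to $\G$ is parallel, and hence analytic. Extend this restriction by parallel transport along normal geodesics. The extension is analytic and has the same Taylor series along $\G$. We obtain an analytic Killing tensor $\widetilde K$ that agrees with $K$ to infinite order.

On $\G$ the form $K=\eta^2$ has rank one. So $\widetilde K$ has a simple eigenvalue near $\G$, and the corresponding eigencovector defines an analytic hyperplane field. Since $dy$ is an eigencovector of $K$, this field agrees with $\ker dy$ to infinite order. By analyticity it is integrable, and its leaf $\G$ has trivial holonomy. It therefore defines an analytic foliation, whose label is a function of $y$ up to a flat error. The Taylor coefficients of the function \eqref{W} for this foliation are linear combinations of the $W_j$. They commute, so the foliation is Liouville. \qed

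\subsection{Proof of Theorem \ref{T3}}

By Lemma~\ref{base}, $\kappa$ is a Killing tensor on $\G$. Its trace-free part is conformal Killing, hence zero, so $\kappa$ is a constant multiple of $h_0$. Then $\cB=\cP/h_0\cP$ and $D=-a_0\{h_0,\cdot\,\}$. The hypothesis says precisely that $D$ is injective on the elements of $\cB$ of positive degree. Note that $D$ raises the degree by one. Since $Dk=0$, we have $k=0$.

Assume $(S_m)$ with $m\ge3$. By Lemma~\ref{jac}, the coefficients $R_{ij},S_{ij},L_{ij}$ with $i,j\ge1$ vanish on $B$. So $v=(R_{0m},S_{0,m-1},L_{0,m-2})$ satisfies \eqref{hom} with $k=0$. By \eqref{flat} and Lemma~\ref{A1}(b), the module $\C[\lambda]^3/\mathcal N$ of Step 1 does not map onto $\C[\lambda]/(\lambda-\lambda_0)$ for any $\lambda_0\ne0$. It is therefore annihilated by a power of $\lambda$. So a power of $D$ annihilates $v$, and $v=0$. This proves $(S_{m+1})$, and hence all $C_{ij}$ vanish. Nondegeneracy is not used elsewhere in the proofs of Theorems \ref{T1} and \ref{T2}.

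The class of $W_j$ in $\cB$ is annihilated by $D$, so it is zero. Hence $W_j=\alpha_jW_0+\beta_je$ with functions $\alpha_j,\beta_j$ on $\G$. The equation $C_{0j}=0$ shows that these functions are constant. Thus the Liouville metrics in question have $W(y)=\alpha(y)W_0+\beta(y)e$. By \eqref{W}, such a metric equals
\[
\Bigl(a_0(x)+\frac{\beta(y)}{\alpha(y)}\Bigr)\Bigl(\alpha(y)\,dy^2+\frac{g_0}{a_0(x)}\Bigr),
\]
which has the form \eqref{conf}. \qed

\section{Liouville implies Graves}\label{graves}

Let the foliation be Liouville. By \eqref{flow}, each function $W(c)$ is constant along geodesics. It is also preserved by reflection in any leaf. So along a billiard trajectory in the collar, $w(c)=W(c)$ is a fixed function of one variable, and $\ddot y=2w'(y)$ between reflections.

Reflection in a leaf reverses $\dot y$. Hence $y(t)$ is symmetric about the moment of reflection, and the incoming and outgoing segments touch the same leaf. This is the Graves property.

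\section{Ivory is equivalent to Liouville}\label{ivory}

In this section $e=1$.

Let the foliation be Liouville. Consider a short geodesic from $(y_0,x_0)$ to $(y_1,x_1)$, given by a solution $(y,\eta,x,p)$ of \eqref{flow} on $[0,t_1]$. Put
\[
\tilde y(t)=y(t_1-t),\qquad \tilde\eta(t)=-\eta(t_1-t).
\]
Let $(\tilde x,\tilde p)$ solve $\dot f=\{W(\tilde y(t)),f\}$ with the same initial value as $(x,p)$. All the functions $W(c)$ are conserved along this curve too, so $(\tilde y,\tilde\eta,\tilde x,\tilde p)$ is again a geodesic.

The flows of the $W(c)$ commute, and $\int W(y(t))\,dt=\int W(\tilde y(t))\,dt$ in the finite-dimensional space that they span. So the two curves in $T^*\G$ have the same endpoint, and they are homotopic within one orbit of this abelian action. The new geodesic therefore joins $(y_1,x_0)$ to $(y_0,x_1)$.

The length of a geodesic is $\int\eta\,dy+\int p\,dx$. The first integral is the same for both curves by construction. So is the second, because the symplectic form vanishes on the orbit. Short geodesics are minimizing, and the Ivory property follows.

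Conversely, assume the Ivory property. Let the geodesic from $(y,x)$ to $(y',x')$ have initial covector $(\eta,p)$ and final covector $(\eta',p')$. Differentiate the equality of distances in $y$ and in $x'$. By the first variation formula, the geodesic from $(y',x)$ to $(y,x')$ has final covector $(-\eta,p')$. Hence
\[
W(y)(x,p)=\eta^2=W(y)(x',p').
\]
So $W(y)$ is constant along short geodesics that start on $\G_y$. By \eqref{flow}, $\{W(y'),W(y)\}=0$ at $(x',p')$. The points $(y,y',x',p')$ so obtained fill a set with nonempty interior. By analyticity and homogeneity in $(p,e)$, the foliation is Liouville.

This completes the proof of Theorem~\ref{T1}.

\section{Dimension three}\label{three}

We prove Corollary~\ref{C3}. By nondegeneracy, one of $W_1,W_2$, call it $K$, has a quadratic part that is not proportional to $h_0$ on an open dense subset of $\G$. Substituting $H$ for $e$ in $W_0$ and $K$, we obtain, together with $H$, three independent commuting quadratic integrals. They are even in $\eta$, so they are preserved by reflection.

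Now put $e=1$. We use the classical separation theorem for two commuting natural Hamiltonians with two degrees of freedom \cite[Chapter II]{Bi}. Near a point where the quadratic parts are not proportional, it gives coordinates $x_1,x_2$ in which the equations $W_0=w_1$, $K=w_2$ take the form
\[
p_1^2=\Psi_1(x_1;w),\qquad p_2^2=\Psi_2(x_2;w),
\]
with $\Psi_1,\Psi_2$ affine in $w=(w_1,w_2)$.

Each $W(y)$ commutes with $W_0$ and $K$, so it is constant on the sheets of these level sets. Write $W(y)=E+\beta(x)p_1p_2$, where $E$ is a combination of $1,p_1^2,p_2^2$, and hence is affine in $w$. Comparing the sheets $p_1p_2=\pm\sqrt{\Psi_1\Psi_2}$, we see that $E$ and $\beta^2\Psi_1\Psi_2$ are polynomials in $w$ that do not depend on $x$.

Suppose that $\beta\not\equiv0$ for some $y$. By unique factorization, each $\Psi_i$ is a function of $x_i$ times a fixed affine function of $w$. After reparametrizing $x_1$ and $x_2$, the function $W_0$ has constant coefficients. Then $\G$ is flat on an open set, and hence everywhere.

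Otherwise $\eta^2=W(y)$ is affine in $w$, with coefficients that depend only on $y$. Restoring homogeneity, each of $\eta^2,p_1^2,p_2^2$ is a linear combination of the three integrals, with coefficients that depend only on the corresponding coordinate. This is the St\"ackel form. \qed

\appendix
\section{Two lemmas on explicit integrals}

Both lemmas concern entire functions of $T$, so vanishing as a power series is the same as vanishing identically. Throughout, $m\ge3$, $u=\cosh T$ and $\sigma=T-s$.

\begin{lemma}\label{A1}
Let $\lambda,\alpha_1,\alpha_2,\alpha_3\in\C$. In each of the following cases $\alpha_1=\alpha_2=\alpha_3=0$.\\
(a) For $w(z)=\alpha_1z^m+\alpha_2uz^{m-1}+\alpha_3(u^2-1)z^{m-2}$, one has
\[
J(T):=\int_0^T\bigl[w(u-1)-w(u-\cosh\sigma)\bigr]\cosh\lambda(T-\sigma)\,d\sigma\equiv0 .
\]
(b) $\lambda\ne0$ and, for $w(z)=\alpha_1z^m+\alpha_2z^{m-1}+\alpha_3T^2z^{m-2}$, one has
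\[
\int_0^T\bigl[w(T^2)-w(T^2-\sigma^2)\bigr]\cosh\lambda(T-\sigma)\,d\sigma\equiv0 .
\]
\end{lemma}

\begin{proof}
(a) Write
\[
w'(z)=z^{m-3}\bigl(\beta_1z^2+\beta_2uz+\beta_3(u^2-1)\bigr),\qquad f(\xi)=\xi^{m-3}(\beta_1\xi^2+\beta_2\xi+\beta_3).
\]
We must show that all $\beta_i$ vanish.

First let $T\to0$. Put $c=u-1$ and $z=u-\cosh(T-s)$. Integration by parts gives $J=\int_0^cw'(z)\,\lambda^{-1}\sinh(\lambda s)\,dz$, where $\lambda^{-1}\sinh\lambda s$ means $s$ if $\lambda=0$. For $z=c\xi$ we have $s/T\to s_0(\xi):=1-\sqrt{1-\xi}$, and $(u^2-1)/c\to2$. So the leading term of $J$ gives $\int_0^1\xi^{m-3}(\beta_2\xi+2\beta_3)s_0\,d\xi=0$, that is,
\begin{equation}\label{rho}
\beta_2=-2\rho\beta_3,\qquad \rho=\frac{\int_0^1\xi^{m-3}s_0\,d\xi}{\int_0^1\xi^{m-2}s_0\,d\xi},\qquad 1<\rho\le\frac m{m-1}.
\end{equation}
For the upper bound, note that $1/\rho$ is the mean of $\xi$ for the density $\xi^{m-2}(s_0/\xi)$. Since $s_0/\xi$ is increasing, this mean is at least the mean $(m-1)/m$ for the density $\xi^{m-2}$.

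Next, expand
\[
w(u-1)-w(u-\cosh\sigma)=\sum_{r=1}^mP_r(u)(\cosh r\sigma-1).
\]
Taylor's formula for $w$ at $z=u$ shows that $P_r$ is a polynomial of degree at most $m-r$ and of the parity of $m-r$, and that
\[
P_1=f(1)u^{m-1}+\Bigl(\frac{f''(1)}8-\beta_3\Bigr)u^{m-3}+\dots,\qquad P_2=-\frac{f'(1)}4u^{m-2}+\dots
\]
Put $\varphi_\lambda=\lambda^{-1}\sinh\lambda T$. Direct integration gives
\[
J=\sum_{r=1}^mr^2P_r(u)\,\frac{\varphi_\lambda-\varphi_r}{\lambda^2-r^2}.
\]
If $\lambda=\pm r$, the corresponding term is $\frac12P_r(u)(T\cosh rT-\varphi_r)$. Let
\[
\Pi(u)=\sum_{r\ne\pm\lambda}\frac{r^2P_r(u)}{\lambda^2-r^2}.
\]

Suppose that $\lambda$ is not a nonzero integer. Then $\varphi_\lambda$ is not a rational function of $e^T$, so $\Pi=0$. The coefficients of $u^{m-1}$ and $u^{m-2}$ in $\Pi$ give $f(1)=f'(1)=0$.

Suppose that $\lambda=\pm\ell$ with $\ell$ a positive integer. If $\ell\le m$, the term containing the factor $T$ must vanish, so $P_\ell=0$. In all cases, each $P_r\varphi_r$ is $O(e^{mT})$ as $T\to+\infty$, so $\deg\Pi\le m-\ell$.
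\begin{itemize}
\item For $\ell\ge3$, the degree bound gives $f(1)=f'(1)=0$.
\item For $\ell=2$, it gives $f(1)=0$, and $P_2=0$ gives $f'(1)=0$.
\item For $\ell=1$, the equation $P_1=0$ gives $f(1)=0$ and $f''(1)=8\beta_3$.
\end{itemize}

If $f(1)=f'(1)=0$, then $(\beta_1,\beta_2)=(1,-2)\beta_3$. Since $\rho>1$, \eqref{rho} forces $\beta_3=0$, and we are done.

In the remaining case $f=\xi^{m-3}(1-\xi)(\beta_3-\beta_1\xi)$, so $f''(1)=2(m-2)\beta_1-2(m-3)\beta_3$. Therefore
\[
\beta_1=\frac{m+1}{m-2}\,\beta_3,\qquad\beta_2=-\frac{2m-1}{m-2}\,\beta_3 .
\]
Since $\frac{2m-1}{m-2}>\frac{2m}{m-1}\ge2\rho$, \eqref{rho} again forces $\beta_3=0$.

(b) The expression in brackets is an even polynomial $P(\sigma)$. The integral equals $\sinh\lambda T\sum_rP^{(2r)}(0)\lambda^{-2r-1}$ plus a polynomial in $T$. So the coefficient of $\sinh\lambda T$ vanishes:
\[
\sum_{r\ge1}(-1)^r\frac{(2r)!}{r!\,\lambda^{2r}}\,w^{(r)}(T^2)=0 .
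\]
The coefficients of $T^{2m-2}$, $T^{2m-4}$ and $T^{2m-6}$ give, in turn,
\[
\alpha_1=0,\qquad(m-1)\alpha_2+(m-2)\alpha_3=0,\qquad(m-1)\alpha_2+(m-3)\alpha_3=0 .
\]
Hence all $\alpha_i$ vanish.
\end{proof}

\begin{lemma}\label{A2}
Let $R,S,L\in\C[z,c]$ be antisymmetric and homogeneous of degrees $m$, $m-1$, $m-2$, and write $L=\sum L_{ij}z^ic^j$. Suppose that
\[
\int_0^T\bigl[R-2uS+(u^2-1)L\bigr](u-\cosh\sigma,\,u-1)\,d\sigma\equiv0 .
\]
Then $\sum_{i<j}\mu_{ij}L_{ij}=0$, where the $\mu_{ij}$ are positive numbers depending only on $i$ and $j$. If moreover $L=0$, then $R=S=0$.
\end{lemma}

\begin{proof}
For $T>0$ put $b=(u-1)/(u+1)\in(0,1)$, and substitute $u-\cosh\sigma=(u-1)z$. By homogeneity the hypothesis becomes
\[
\int_0^1\frac{(L-S)+b(R-S)}{\sqrt{(1-z)(1-bz)}}\,dz=0,
\]
where all polynomials are evaluated at $(z,1)$. Put
\[
E=cL-S,\qquad A=R-(c+z)S+czL .
\]
The polynomial $A$ is antisymmetric, so $A(1,1)=0$. The numerator above equals $(1-bz)E+bA$. Integrating the second term by parts, we get
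\[
\int_0^1\sqrt{1-bz}\;\Bigl[\frac E{\sqrt{1-z}}+2\,\partial_z\frac A{\sqrt{1-z}}\Bigr]dz+2A(0,1)=0 .
\]
All Taylor coefficients of $\sqrt{1-bz}$ are nonzero. So all moments of positive order of the integrable function in brackets vanish. That function is therefore zero, and then $A(0,1)=0$. By homogeneity,
\[
E=-2A_z-\frac A{c-z},\qquad A(0,c)=0 .
\]
Antisymmetry of $S$, $L$ and $A$ now gives
\[
(c-z)L=E(z,c)+E(c,z)=2(A_c-A_z)-\frac{2A}{c-z}.
\]
On the segment $z=(1-v)/2$, $c=(1+v)/2$, $0\le v\le1$, this reads
\begin{equation}\label{last}
v^{1/2}L=4\,\frac d{dv}\bigl(v^{-1/2}A\bigr).
\end{equation}
The function $v^{-1/2}A$ vanishes at both ends of the segment. Integrating \eqref{last} gives the required relation, with
\[
\mu_{ij}=\int_0^1v^{1/2}(z^ic^j-z^jc^i)\,dv>0\qquad(i<j).
\]
If $L=0$, then \eqref{last} gives $A=0$ on the segment, and so $A\equiv0$ by homogeneity. Then $E=0$, and therefore $S=0$ and $R=0$.
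\end{proof}

\end{document}
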